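\documentclass[12pt,oneside]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ba}{\mathbf a}
\newcommand{\bh}{\mathbf h}
\newcommand{\ds}{\mathfrak s}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ce}[1]{\left\lceil #1\right\rceil}
\newcommand{\res}[1]{\langle #1\rangle}

\title{The Number of Weierstrass Gaps at Many Points in Kummer Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

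\begin{abstract}
For Kummer extensions $y^m=f(x)$, with $f(x)$ a separable polynomial of degree $r$ over $\fq$, we determine the number of Weierstrass gaps at any set of totally ramified rational places, with no congruence or coprimality condition on $m$ and $r$. At two places the answer is a closed formula containing one Dedekind sum. For coprime $m$ and $r$ it shows that the formulas of Bartoli, Quoos, and Zini are upper bounds, attained exactly when $m\equiv1\pmod r$. For arbitrary $f(x)$ we express the number of gaps at two places as an explicit sum, and prove that computing it is $\#\mathrm P$-hard.
\end{abstract}

{\bf Keywords:} Weierstrass semigroups, gaps at many points, Kummer extensions, Dedekind sums, parking functions.

{\bf MSC:} 11G20, 14H55, 11F20, 05A15.

\section{Introduction}

Weierstrass gaps entered coding theory as a tool for improving the Goppa bound on the minimum distance of algebraic geometric codes. Let $F$ be a function field of genus $g$ over $\fq$, and let $P_1,\dots,P_n$ be distinct rational places of $F$. A tuple $(a_1,\dots,a_n)$ of non-negative integers is a \emph{gap} if no function has pole divisor $A=\sum a_iP_i$. It is a \emph{pure gap} if $\ell(A)=\ell(A-P_i)$ for all $i$. For the applications to codes, see Homma and Kim \cite{HK} and Carvalho and Torres \cite{CT}.

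The set $G(P_1,\dots,P_n)$ of gaps has $g$ elements when $n=1$, but for $n\ge2$ its size depends on the curve and on the places. Homma \cite{H} proved that $|G(P_1,P_2)|$ is the sum of the gaps at $P_1$ and at $P_2$, minus the number of pure gaps. Matthews \cite{Mat} evaluated this number on the Hermitian curve. Bartoli, Quoos, and Zini \cite{BQZ} did so at two totally ramified places of $y^m=f(x)$, with $f(x)$ separable of degree $r$ and $m\equiv1\pmod r$, see Theorem \ref{bqz}. Yang and Hu \cite{YH} treated the curves $y^m=x^q+x$ with $m\mid q+1$. Castellanos, Mendoza, and Tizziotti \cite{CMT1} counted the pure gaps at two finite places for coprime $m$ and $r$. Together with Homma's theorem, this gives the number of gaps as a sum whose length grows with $r$.

At three or more totally ramified places, the semigroup and its generators are described in \cite{HY,CMT3,ZZ2}, and pure gaps are described or counted in \cite{YH,CMT2,ZZ1}. The number of all gaps is known for hyperelliptic curves, see \cite{BK}. We know of no earlier formula for it at many places of the curves above, even in the Hermitian case.

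Here we count the gaps at every set of totally ramified rational places of $y^m=f(x)$, for every $m$ and every separable $f(x)$, see Theorem \ref{many}. This removes from the theorem of \cite{BQZ} the congruence, the coprimality, and the restriction to two places. At two places we obtain closed formulas in terms of the Dedekind sum $\ds(m,r)$ (Theorem \ref{two}). They show that, for coprime $m$ and $r$, the case studied in \cite{BQZ} is precisely the extremal one (Corollary \ref{extremal}). At $n$ finite places, $n(n+1)$ sums of Dedekind type suffice (Theorem \ref{closed}). Without separability we still obtain a formula at two places (Proposition \ref{pair}). However, no formula in that generality can be evaluated in polynomial time, unless this is possible for all problems in $\#\mathrm P$ (Theorem \ref{hard}).

Section \ref{Sec:Prel} fixes the notation and gives a criterion for gaps. Sections \ref{Sec:Two} and \ref{Sec:Many} deal with two points and with many points, and Example \ref{herm} works out the Hermitian curve. Section \ref{Sec:Hard} contains the hardness result.

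\section{Preliminary results}\label{Sec:Prel}

Let $\N$ denote the non-negative integers, and let $m\ge2$ be coprime to $q$. We write $\res a$ for the least non-negative residue of $a$ modulo $m$, and use the convention $0^0=1$.

Let $F=\fq(x,y)$ be defined by $y^m=f(x)$, where for now $f(x)\in\fq(x)$ is arbitrary. Let $P_1,\dots,P_n$ be distinct rational places of $F$ with ramification index $m$ over $\fq(x)$. They lie over distinct rational places $R_1,\dots,R_n$, so $n\le q+1$, and each $\lambda_i=v_{R_i}(f)$ is coprime to $m$. For $0\le t<m$ put
$$\beta(t)=\frac1m\sum_R\res{t\,v_R(f)}\deg R,$$
where $R$ runs over the places of $\fq(x)$. This is an integer, and $e_t:=\beta(t)-1\ge0$ for $t\neq0$.

Given $\ba\in\N^n$, set $a_{R_i}=a_i$, and $a_R=0$ for the other places. Define
$$E_t=\sum_R\fl{\frac{a_R+t\,v_R(f)}m}R,\qquad d_t(\ba)=\deg E_t=\sum_{i=1}^n\fl{\frac{a_i+\res{t\lambda_i}}m}-\beta(t).$$
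We need the following case of a theorem of Maharaj.

\begin{theorem}[{\cite[Theorem 2.2]{Mah}}]\label{maharaj}
We have $\cL(\sum_ia_iP_i)=\bigoplus_{t=0}^{m-1}\cL(E_t)\,y^t$.
\end{theorem}

The $m$-th roots of unity need not lie in $\fq$, because a constant field extension does not change the dimensions, see \cite[Section 3]{ZZ2}.

The \emph{class} of $\ba$ is the tuple $(\tau_1,\dots,\tau_n)$ with $0\le\tau_i<m$ and $m\mid a_i+\tau_i\lambda_i$. For $n\le q$ the next criterion is essentially known, compare \cite{BQZ,HY,ZZ2}. We prove it in order to cover $n=q+1$ as well.

\begin{lemma}\label{criterion}
A tuple $\ba\in\N^n$ is a gap if and only if one of the following mutually exclusive conditions holds:
\begin{enumerate}
\item[i)] $d_{\tau_i}(\ba)<0$ for some $i$;
\item[ii)] $n=q+1$, all $a_i$ are positive, $\tau_1=\dots=\tau_n$, and $d_{\tau_1}(\ba)=1$.
\end{enumerate}
If $n=q+1$, exactly $\sum_{t=1}^{m-1}\binom{\beta(t)}q$ tuples satisfy ii).
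\end{lemma}

\begin{proof}
Let $z=\sum z_ty^t$ with $z_t\in\cL(E_t)$. The valuations at $P_i$ of the non-zero terms are distinct modulo $m$. Hence $v_{P_i}(z)=-a_i$ if and only if $z_{\tau_i}\notin\cL(E_{\tau_i}-R_i)$. Put $I_t=\{i\mid a_i>0,\ \tau_i=t\}$. By Theorem \ref{maharaj}, $\ba$ is a non-gap if and only if, whenever $I_t\ne\emptyset$, some effective divisor of $\fq(x)$ of degree $d_t(\ba)$ avoids all $R_i$ with $i\in I_t$.

Since $\fq(x)$ has places of every positive degree, such a divisor fails to exist exactly when $d_t(\ba)<0$, or when $d_t(\ba)=1$ and $|I_t|=q+1$. An index with $a_i=0$ never satisfies i), since then $\tau_i=0$ and $d_0(\ba)\ge0$.

The tuples in ii) with $\tau_1=t$ are given by $a_i=mk_i-\res{t\lambda_i}$, with $k_i\ge1$ and $\sum k_i=\beta(t)+1$. There are $\binom{\beta(t)}q$ of them.
\end{proof}

For $n=1$ the lemma gives $g=\sum_{t=1}^{m-1}e_t$.

By the \emph{separable case} we mean that $f(x)$ is a separable polynomial of degree $r\ge2$. We then put $d=\gcd(m,r)$, so that $2g=(m-1)(r-1)+1-d$. We reserve the names $P_1,P_2,\dots$ for places over roots of $f(x)$ in $\fq$, which have $\lambda_i=1$. If $d=1$, the pole $P_\infty$ of $x$ is also totally ramified, with $\lambda_\infty=-r$. For every $d$ we have
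\begin{equation}\label{beta}
\beta(t)=\ce{\frac{rt}m},\qquad\text{so that}\qquad\beta(t)\le c\iff t\le U_c:=\fl{\frac{mc}r}.
\end{equation}

\begin{theorem}[{\cite[Theorem 3.2]{BQZ}}]\label{bqz}
In the separable case, if $m=ur+1$ with $u$ an integer, then $|G(P_1,P_2)|=\Phi(u)$ and $|G(P_\infty,P_1)|=\Psi(u)$, where
\begin{align*}
\Phi(u)&=\frac{ur(r-1)(3ur^2-5ur+4r+4u-2)}{12},\\
\Psi(u)&=\frac{ur(r-1)(3ur^2-3ur+2r+2)}{12}.
\end{align*}
\end{theorem}

Finally, let $((z))=z-\fl z-\frac12$ for $z\notin\Z$, and $((z))=0$ for $z\in\Z$. The \emph{Dedekind sum} is
$$\ds(m,r)=\sum_{c=1}^{r-1}((c/r))\,((mc/r)).$$
It satisfies $\ds(m,r)=\ds(m/d,r/d)$ and $\ds(1,r)=(r-1)(r-2)/(12r)$. By the reciprocity law it can be computed along the Euclidean algorithm, see \cite{RG}. Put $\epsilon_c=((mc/r))$. Then $\epsilon_{r-c}=-\epsilon_c$, and $\sum\epsilon_c^2=d\,\ds(1,r/d)$. Therefore, summing over $1\le c<r$,
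\begin{equation}\label{eps}
\begin{gathered}
\sum\epsilon_c=0,\qquad\sum c\,\epsilon_c=r\,\ds(m,r),\qquad\sum c^2\epsilon_c=r^2\ds(m,r),\\
\sum(c-1)\epsilon_c^2=\frac{(r-2)(r-d)(r-2d)}{24r}.
\end{gathered}
\end{equation}

\section{The number of gaps at two points}\label{Sec:Two}

We begin with arbitrary $f(x)$. Name the elements of each $2$-subset $\{s,t\}$ of $\{1,\dots,m-1\}$ so that $e_s\le e_t$. If $e_s<e_t$, let $\nu_{st}$ be the number of $i\in\{1,2\}$ with $\res{s\lambda_i}<\res{t\lambda_i}$. If $e_s=e_t$, let $\nu_{st}\in\{0,1\}$ be this number reduced modulo $2$.

\begin{proposition}\label{pair}
For any two distinct totally ramified rational places of $y^m=f(x)$,
$$|G(P_1,P_2)|=\sum_{t=1}^{m-1}\frac{e_t(3e_t+1)}2+\sum_{\{s,t\}}e_t(e_t+1-\nu_{st}).$$
\end{proposition}

\begin{proof}
The pairs $\ba$ in a given class are parametrized by $k_i=\fl{a_i/m}\in\N$. Put $k=k_1+k_2$. If $\ba$ has class $(t,s)$ with $t\ne0$, then
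\begin{equation}\label{fail}
d_t(\ba)<0\iff k<\begin{cases}e_t-1&\text{if }0<\res{s\lambda_2}\le\res{t\lambda_2},\\ e_t&\text{otherwise.}\end{cases}
\end{equation}
The symmetric statement holds at $P_2$. By Lemma \ref{criterion}, $\ba$ is a gap exactly when $k$ is below the larger of the two bounds. For $e\ge-1$ there are $T(e)=e(e+1)/2$ pairs $(k_1,k_2)$ with $k<e$, and $T(e-1)=T(e)-e$. We distinguish three cases.
\begin{itemize}
\item The classes $(t,0)$, $(0,t)$, and $(t,t)$ contain together $3T(e_t)-e_t$ gaps. The class $(0,0)$ contains none.
\item If $e_s<e_t$, the bound coming from $t$ prevails in both classes $(t,s)$ and $(s,t)$. They contain $2T(e_t)-\nu_{st}e_t$ gaps.
\item If $e_s=e_t$ and $s\ne t$, the larger bound in the class $(t,s)$ is $e_t-1$ when $\res{s\lambda_2}<\res{t\lambda_2}$ and $\res{t\lambda_1}<\res{s\lambda_1}$, and is $e_t$ otherwise. The two classes again contain $2T(e_t)-\nu_{st}e_t$ gaps.
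\end{itemize}
Adding these contributions gives the formula.
\end{proof}

In the separable case the sums can be evaluated.

\begin{theorem}\label{two}
Let $f(x)$ be separable of degree $r$, and put $d=\gcd(m,r)$ and $\mu=\ce{m/r}$. Then
\begin{align*}
|G(P_1,P_2)|={}&\frac{(r-1)(r-2)}{12r}\big((3r+1)m^2-4rm-2r+1\big)+2\mu g-\mu(\mu-1)\binom r2\\
&+(2mr-2m+r)\,\ds(m,r)\\
&-\frac{d-1}{12}\left(\frac{2mr(2d-1)}d-6m+\frac{(r-2)(3r+d+1)}r\right).
\end{align*}
If the pole of $x$ is totally ramified, that is, if $d=1$, then
$$|G(P_\infty,P_1)|=g^2+\frac{(r-1)(2mr+2m-3r)}{12}+r\,\ds(m,r).$$
\end{theorem}

\begin{proof}
Let $V_c=|\{t\mid e_t\ge c\}|$. By \eqref{beta}, $V_c=m-1-U_c$ for $1\le c<r$, and $V_c=0$ for $c\ge r$. Also $\sum_{c\ge1}V_c=g$.

Consider $P_1,P_2$, and fix one of the $c$ pairs $(k_1,k_2)$ with $k=c-1$. By \eqref{fail}, the classes which give a gap are:
\begin{itemize}
\item $(t,0)$ and $(0,t)$ with $t>U_c$;
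\item $(t,t)$ with $t>U_{c+1}$;
\item $(s,t)$ and $(t,s)$ with $0<s<t$, where $s>U_c$ or $t>U_{c+1}$.
\end{itemize}
Hence
$$|G(P_1,P_2)|=\sum_{c=1}^{r-1}c\,\big[V_c(V_c+1)+(2U_c+1)V_{c+1}\big].$$
Put $\delta_c=U_{c+1}-U_c$. For $c<r-1$ the bracket equals $m^2-(U_{c+1}+1)^2+\delta_c(\delta_c+1)$. For $c=r-1$ it exceeds this expression by $2U_{r-1}+1=2m-2\mu+1$. As $\delta_c\in\{\mu-1,\mu\}$, we have $\delta_c(\delta_c+1)=2\mu\delta_c-\mu(\mu-1)$. Summation by parts gives $\sum_{c=1}^{r-1}c\,\delta_c=g+r-1$. Therefore
\begin{equation}\label{middle}
|G(P_1,P_2)|=m^2\binom{r-1}2+2\mu g-\mu(\mu-1)\binom r2-\sum_{c=1}^{r-1}(c-1)(U_c+1)^2.
\end{equation}
Let $\chi_c=1$ if $r/d$ divides $c$, and $\chi_c=0$ otherwise. Then $U_c+1=\frac{mc}r+\frac12-\epsilon_c+\frac12\chi_c$ and $\epsilon_c\chi_c=0$, so
$$(U_c+1)^2=\Big(\frac{mc}r+\frac12\Big)^2-\Big(\frac{2mc}r+1\Big)\epsilon_c+\epsilon_c^2+\Big(\frac{mc}r+\frac34\Big)\chi_c.$$
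The contribution of $\epsilon_c^2$ is given in \eqref{eps}, and the other three are
\begin{align*}
\sum(c-1)\Big(\frac{mc}r+\frac12\Big)^2&=(r-1)(r-2)\Big(\frac{(3r-1)m^2}{12r}+\frac m3+\frac18\Big),\\
\sum(c-1)\Big(\frac{2mc}r+1\Big)\epsilon_c&=(2mr-2m+r)\,\ds(m,r),\\
\sum(c-1)\Big(\frac{mc}r+\frac34\Big)\chi_c&=(d-1)\Big(\frac{mr(2d-1)}{6d}-\frac m2+\frac{3(r-2)}8\Big).
\end{align*}
Substitution in \eqref{middle} proves the first formula.

Now let $d=1$, so that $e_t=\fl{rt/m}$, and apply Proposition \ref{pair} to $P_\infty,P_1$. For $s<t$, the number $e_t-e_s-e_{t-s}$ is $1$ if $\res{-rs}<\res{-rt}$, and $0$ otherwise. It is $0$ when $e_s=e_t$. Thus $\nu_{st}=1+e_t-e_s-e_{t-s}$ in all cases, and
$$\sum_{s<t}e_t(e_t+1-\nu_{st})=\sum_{s<t}e_t(e_s+e_{t-s})=2\sum_{s<t}e_se_t=g^2-\sum_te_t^2.$$
It follows that
$$|G(P_\infty,P_1)|=g^2+\sum_t\frac{e_t(e_t+1)}2=g^2+\sum_{c=1}^{r-1}c\,V_c.$$
Since $V_c=m-\frac12-\frac{mc}r+\epsilon_c$, the second formula follows from \eqref{eps}.
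\end{proof}

\begin{corollary}\label{extremal}
Let $\gcd(m,r)=1$, and let $u$ be the rational number $(m-1)/r$. Then
$$|G(P_1,P_2)|\le\Phi(u)\qquad\text{and}\qquad|G(P_\infty,P_1)|\le\Psi(u).$$
In each case equality holds if and only if $m\equiv1\pmod r$.
\end{corollary}

\begin{proof}
Put $\Delta=\ds(1,r)-\ds(m,r)$ and $\theta=\mu-u$. We have
$$2\mu g-\mu(\mu-1)\binom r2=\binom r2\big(u(u+1)+\theta(1-\theta)\big),$$
so Theorem \ref{two} reads
\begin{align*}
|G(P_1,P_2)|&=\Phi(u)+\binom r2\theta(1-\theta)-(2mr-2m+r)\Delta,\\
|G(P_\infty,P_1)|&=\Psi(u)-r\Delta.
\end{align*}
If $m\equiv1\pmod r$, then $\Delta=0$ and $\theta=1$.

Otherwise $u$ has denominator $M\ge2$. The $\epsilon_c$ are a permutation of the $((c/r))$, so
$$2\Delta=\sum_{c=1}^{r-1}\big(\epsilon_c-((c/r))\big)^2\ge\sum_{c=0}^{r-1}\|uc\|^2,$$
where $\|\cdot\|$ is the distance to $\Z$. The mean of $\|uc\|^2$ is $(M^2+2)/(12M^2)$ for even $M$ and $(M^2-1)/(12M^2)$ for odd $M$, hence at least $2/27$. Thus $\Delta\ge r/27$, and
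$$(2mr-2m+r)\Delta>\frac{4r(r-1)}{27}>\frac{r(r-1)}8\ge\binom r2\theta(1-\theta).$$
Both inequalities are therefore strict.
\end{proof}

\section{The number of gaps at many points}\label{Sec:Many}

In this section we are in the separable case. We reduce the count of gaps to a problem on words, which we solve first.

A \emph{word} is a tuple $(t_1,\dots,t_n)$ of positive integers, called its letters. We write $N(t)=|\{i\mid t_i\le t\}|$. Let $\bh=(h_1,h_2,\dots)$ be a non-decreasing sequence in $\N$, and put $h_0=0$. A letter $t$ of a word is \emph{bad} for $\bh$ if $t>h_{N(t)}$. Define $C_0(\bh)=1$ and
$$C_l(\bh)=l!\,\det\left(\frac{(h_{i-1}+1)^{j-i+1}}{(j-i+1)!}\right)_{1\le i,j\le l},$$
where the entries with $j-i+1<0$ are zero. This number depends only on $h_1,\dots,h_{l-1}$. For instance, $C_1=1$ and $C_2=2h_1+1$.

Determinants of this shape are values of Gon\v carov polynomials and count vector parking functions. The proof below adapts the decomposition of Kung and Yan \cite{KY}. Our condition is weaker than the parking condition, since among equal entries of the sorted word only the last one is tested.

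\begin{lemma}\label{words}
\begin{enumerate}
\item[i)] Let $l\ge1$ and $t>h_{l-1}$. There are exactly $C_l(\bh)$ words of length $l$ with largest letter $t$ and with no bad letter smaller than $t$.
\item[ii)] Let $0\le v\le z$. The number of words in $\{1,\dots,z\}^n$ with no bad letter $t\le v$ is
$$A_n(\bh;v,z):=z^n-\sum_{l=1}^n\binom nlC_l(\bh)\sum_{h_l<t\le v}(z-t)^{n-l}.$$
\item[iii)] If $a,u\in\N$ and $h_j=a+ju$ for $1\le j<l$, then
$$C_l(\bh)=(a+1)(a+1+lu)^{l-1}-a(a+lu)^{l-1}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha_j$ be the number of words of length $j$ without bad letters. All letters of such a word are at most $h_j$. By deleting the letters equal to $t$, we see that the number of words in i) is $c_l=\sum_{j<l}\binom lj\alpha_j$, which does not depend on $t$.

Consider the words in $\{1,\dots,z\}^n$ whose smallest bad letter is $t$, with $N(t)=l$. Necessarily $t>h_l$, and for such $t$ and $l$ there are $\binom nlc_l(z-t)^{n-l}$ of these words. This proves ii) with $c_l$ in place of $C_l(\bh)$.

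For $v=z\ge h_n$ the number of words in ii) is $\alpha_n$. Subtracting the resulting identities for $z$ and $z+1$, we get
\begin{equation}\label{gonc}
(z+1)^n-z^n=\sum_{l=1}^n\binom nlc_l\,(z-h_l)^{n-l}\qquad(n\ge1).
\end{equation}
This holds for all large integers $z$, hence as an identity of polynomials. Setting $z=-1$ and $c_0=1$ gives
$$\frac{c_n}{n!}=\sum_{l=0}^{n-1}(-1)^{n-l-1}\frac{(h_l+1)^{n-l}}{(n-l)!}\cdot\frac{c_l}{l!}.$$
Expansion of the determinant along its last column gives the same recurrence for $C_n(\bh)/n!$. Hence $c_l=C_l(\bh)$, which proves i) and ii).

For iii) we may assume $h_j=a+ju$ for all $j\ge1$. Abel's identity states that
$$(X+Y)^n=X^n+\sum_{l=1}^n\binom nlY(Y+lu)^{l-1}(X-lu)^{n-l}.$$
Take $X=z-a$, and subtract the case $Y=a$ from the case $Y=a+1$. This shows that the stated values satisfy the identities \eqref{gonc}, which determine the $c_l$ recursively.
\end{proof}

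Put $\sigma_j(M)=\sum_{b=1}^Mb^j$, with $\sigma_j(M)=0$ for $M\le0$. For $w\in\N$ put
$$\bh(w)=\left(\fl{\frac{w+mj}r}\right)_{j\ge1}.$$

\begin{theorem}\label{many}
Let $f(x)$ be separable of degree $r$, and let $P_1,\dots,P_n$ lie over $n\ge1$ distinct roots of $f(x)$ in $\fq$. Then, for every $m$,
\begin{equation}\label{finite}
|G(P_1,\dots,P_n)|=\sum_{l=1}^n\sum_{k=0}^{r-1-l}\binom nl\binom{k+n-1}{n-1}C_l(\bh(mk))\,\sigma_{n-l}(m-1-U_{k+l}).
\end{equation}
If the pole of $x$ is totally ramified, then
\begin{equation}\label{infinite}
|G(P_\infty,P_1,\dots,P_n)|=\varepsilon+\sum_{w=0}^{2g-1}\binom{\fl{w/m}+n}n\big(m^n-B_w\big).
\end{equation}
Here $\varepsilon=0$ if $n<q$, and $\varepsilon=\sum_{t=1}^{m-1}\binom{\ce{rt/m}}q$ if $n=q$. Moreover, with $v\in\{0,\dots,m-1\}$ defined by $rv\equiv w\pmod m$,
$$B_w=\sum_{\substack{0\le l\le n\\ w+ml\ge rv}}\binom nlA_l\big(\bh(w);v,v\big)\,A_{n-l}\big(\bh(w+ml-rv);m-v-1,m-v\big).$$
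\end{theorem}

\begin{proof}
Write $a_i=m(k_i+1)-t_i$ with $k_i\in\N$ and $1\le t_i\le m$, and consider the word $(t_1,\dots,t_n)$. Let $a_0$ be the coordinate at $P_\infty$, with $a_0=0$ in the case of \eqref{finite}. Put $k=\sum k_i$ and $w=a_0+mk$. For $0\le t<m$ we have
\begin{equation}\label{degree}
d_t(\ba)=\sum_{i=1}^n\fl{\frac{a_i+t}m}+\fl{\frac{a_0-rt}m}=N(t)+\fl{\frac{w-rt}m}.
\end{equation}
Thus $d_t(\ba)<0$ if and only if $rt>w+mN(t)$. Since $\tau_i=\res{t_i}$ and $d_0(\ba)\ge0$, condition i) of Lemma \ref{criterion} holds at one of $P_1,\dots,P_n$ if and only if some letter $t\le m-1$ is bad for $\bh(w)$.

In the case of \eqref{finite} we have $n\le q$, so these are all the gaps. There are $\binom{k+n-1}{n-1}$ tuples $(k_i)$ with sum $k$. By Lemma \ref{words}, the number of words which give a gap for each of them is
$$m^n-A_n(\bh(mk);m-1,m)=\sum_{l=1}^n\binom nlC_l(\bh(mk))\,\sigma_{n-l}(m-1-U_{k+l}).$$
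The terms with $k+l\ge r$ vanish, and \eqref{finite} follows.

In the case of \eqref{infinite}, the term $\varepsilon$ counts the gaps of type ii) in Lemma \ref{criterion}. Each value of $w$ arises from $\binom{\fl{w/m}+n}n$ tuples $(a_0,k_1,\dots,k_n)$, and the entry of the class at $P_\infty$ is $v$. So condition i) fails exactly when no letter $t\le m-1$ is bad and $l=N(v)$ satisfies $w+ml\ge rv$.

Split such a word into its $l$ letters not exceeding $v$ and the remaining ones, and subtract $v$ from the latter. The first part is counted by $A_l(\bh(w);v,v)$. A letter $v+t'$ is bad if and only if
$$rt'>(w+ml-rv)+m\big(N(v+t')-l\big),$$
that is, if and only if $t'$ is a bad letter of the second part for $\bh(w+ml-rv)$. Hence condition i) fails for exactly $B_w$ words.

Finally, let $w\ge2g=(m-1)(r-1)$. Then $w-rt>-m$ for all $t<m$. By \eqref{degree}, $d_t(\ba)\ge0$ if $t$ is a letter or $t=v$, so there are no gaps of type i).
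\end{proof}

For the curves of Theorem \ref{bqz} the determinants disappear.

\begin{corollary}\label{linear}
If $m=ur+1$ with $u$ an integer, then $|G(P_1,\dots,P_n)|$ equals
$$\sum_{l=1}^n\sum_{k=0}^{r-1-l}\binom nl\binom{k+n-1}{n-1}\Big[(uk+1)(uk+ul+1)^{l-1}-uk(uk+ul)^{l-1}\Big]\sigma_{n-l}\big(u(r-k-l)\big).$$
In particular, $|G(P_1,P_2,P_3)|$ equals
$$\frac{ur(r-1)}{120}\Big(2(r+1)(5r^3-27r^2+65r-52)u^2+6(4r^3-11r^2+14r-1)u+5(3r^2-5r+4)\Big).$$
\end{corollary}

\begin{proof}
Here $U_c=uc$ for $c<r$, so Lemma \ref{words} iii) applies in \eqref{finite} with $a=uk$. For $n=3$ the summands are polynomials in $k$, and summing them gives the second formula.
\end{proof}

We next extend the first formula of Theorem \ref{two} to $n$ places, with a number of terms independent of $m$ and $r$. The role of $\ds(m,r)$ is taken by the sums of Dedekind type
$$S_{ab}(m,r)=\sum_{t=1}^{m-1}t^a\ce{\frac{rt}m}^b.$$

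\begin{theorem}\label{closed}
Let $L_l(t)$ be the polynomial obtained from $C_l(\bh)$ by setting $h_j=t-1-U_{l-j}$ for $1\le j<l$. Then
\begin{equation}\label{peak}
|G(P_1,\dots,P_n)|=\sum_{l=1}^n\binom nl\sum_{t=1}^{m-1}\binom{\ce{rt/m}-l+n-1}nL_l(t)\,A_{n-l}\big(\bh(0);m-t-1,m-t\big).
\end{equation}
Consequently,
$$|G(P_1,\dots,P_n)|=\gamma+\sum_{a=0}^{n-1}\sum_{b=0}^n\gamma_{ab}\,S_{ab}(m,r),$$
where $\gamma$ and the $\gamma_{ab}$ are polynomials in $m$, $r$, $\fl{jm/r}$, and $\ce{jm/r}$ $(1\le j<n)$, with rational coefficients depending only on $n$.
\end{theorem}

\begin{proof}
We keep the notation of the proof of Theorem \ref{many}. The word $(m,\dots,m)$ gives no gap. For any other word, let $t$ be the smallest letter which maximizes $rt-mN(t)$ among the letters less than $m$, and put $l=N(t)$. By \eqref{degree}, the word gives a gap exactly when $k<\beta(t)-l$. The number of such tuples $(k_i)$ is $\binom{\beta(t)-l+n-1}n$, which is zero unless $t>U_l$.

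Fix $l$ and $t>U_l$, and choose the $l$ positions of the letters not exceeding $t$. A letter $s<t$ with $N(s)=j$ must satisfy $rs-mj<rt-ml$, that is, $s\le t-1-U_{l-j}$. These bounds are non-negative, non-decreasing in $j$, and less than $t$. By Lemma \ref{words} i), the chosen positions can be filled in $L_l(t)$ ways. A letter $t+s$ with $0<s<m-t$ must satisfy $rs\le m(N(t+s)-l)$. By Lemma \ref{words} ii), the number of ways to fill the other positions is
$$A_{n-l}\big(\bh(0);m-t-1,m-t\big)=(m-t)^{n-l}-\sum_{i=1}^{n-l}\binom{n-l}iC_i(\bh(0))\,\sigma_{n-l-i}(m-t-1-U_i).$$
This proves \eqref{peak}.

Now replace each $\sigma_j$ by the polynomial of degree $j+1$ which agrees with it on $\N$. The determinant $C_l$ is homogeneous of degree $l$ in $h_0+1,\dots,h_{l-1}+1$ and divisible by $h_0+1$, so $\deg L_l\le l-1$. The summand of \eqref{peak} thus becomes a polynomial of degree at most $n-1$ in $t$ and at most $n$ in $\beta(t)$. Its sum has the form $\sum\gamma_{ab}S_{ab}$.

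In the term with index $i$, the replacement affects only the values $t=m-s$ with $1\le s\le U_i$. For these, $\beta(t)=r-\fl{rs/m}$. Since $i<n\le r$, we have
$$1\le\ce{m/r}\le\dots\le\ce{im/r}\le U_i+1\le m.$$
These points cut the range of $s$ into half-open intervals, possibly empty, on which $\beta(t)$ takes the values $r,r-1,\dots,r-i$. The sum of a polynomial over such an interval is a polynomial in its endpoints. So the correction $\gamma$ has the stated form.
\end{proof}

\begin{example}\label{herm}
For the Hermitian curve $y^{q+1}=x^q+x$ over $\mathbb F_{q^2}$ we have $r=q$ and $u=1$, and the places $P_i$ are collinear. For $q\ge3$, Corollary \ref{linear} gives
$$|G(P_1,P_2,P_3)|=\frac{q(q-1)(2q^4-4q^3+5q^2+17q-18)}{24}.$$
Table \ref{tab} lists some values. The column $n=2$ agrees with {\rm\cite{Mat}}. For $q=3$ and $n=2$, formula \eqref{infinite} gives $|G(P_\infty,P_1,P_2)|=9+9+4+2+6+3=33$. This equals $|G(P_1,P_2,P_3)|$, as it must, since $\lambda_\infty\equiv1\pmod m$ on this curve.
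\end{example}

\begin{table}[ht]
\centering
\caption{Values of $|G(P_1,\dots,P_n)|$ in Example \ref{herm}}\label{tab}
\vspace{0.2cm}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$q$ & $n=1$ & $n=2$ & $n=3$ & $n=4$ & $n=5$\\ \hline
3 & 3 & 13 & 33 & & \\ \hline
4 & 6 & 46 & 193 & 602 & \\ \hline
5 & 10 & 120 & 785 & 3549 & 13175\\ \hline
\end{tabular}
\end{table}

\section{Gaps in arbitrary Kummer extensions}\label{Sec:Hard}

The formulas of Theorem \ref{two} can be evaluated in time polynomial in $\log m+\log r$. One would like such a formula for every $f(x)=\prod_j(x-\alpha_j)^{\lambda_j}$ with distinct $\alpha_j\in\fq$. By Proposition \ref{pair}, the number $|G(P_1,P_2)|$ depends only on $m$ and on the exponents modulo $m$. The following result shows that such a formula would solve every problem in $\#\mathrm P$ in polynomial time.

\begin{theorem}\label{hard}
Computing $|G(P_1,P_2)|$ from $m$ and the list of exponents $\lambda_j$, written in binary, is $\#\mathrm P$-hard under polynomial-time Turing reductions. This holds even if $\lambda_1=1$ and $\lambda_2=-1$.
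\end{theorem}

\begin{proof}
Let $\cD$ be a list of divisors of $m$. Take $\lambda_1=1$, $\lambda_2=-1$, and a further pair of exponents $m/D$, $-m/D$ for each $D\in\cD$. Put $Z(t)=|\{D\in\cD: D\mid t\}|$. Then $e_t=|\cD|-Z(t)$, $g=\sum_D(m-m/D)$, and $\nu_{st}=1$ for all $s,t$. By Proposition \ref{pair},
$$|G(P_1,P_2)|=\sum_{t=1}^{m-1}\frac{e_t(3e_t+1)}2+\sum_{0<s<t<m}\max(e_s,e_t)^2.$$
Appending $m$ to $\cD$ increases every $e_t$ by one. It therefore increases $|G(P_1,P_2)|$ by
$$(m+1)g+2(m-1)+\binom{m-1}2+\sum_{0<s<t<m}|Z(s)-Z(t)|.$$
Moreover, $\sum_t|Z(0)-Z(t)|=g$. Regard $Z$ as a random variable on $\Z/m\Z$ with the uniform distribution, and let a prime denote an independent copy. We have shown that two gap counts determine $W(Z)=\E|Z-Z'|$.

Counting the independent sets of a graph is $\#\mathrm P$-complete \cite{PB}. Given a graph on $\{1,\dots,k\}$, put
$$L=1\cdot3\cdots(2k+3),\qquad m_i=2+(2i-1)L\quad(1\le i\le k+2),\qquad m=\prod_im_i.$$
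Then $m$ has $O(k^2\log k)$ digits. A common prime factor of $m_i$ and $m_j$, with $i\ne j$, would divide $2(i-j)L$ and hence $2L$. Since $m_i$ is coprime to $2L$, the $m_i$ are pairwise coprime. So the indicators $X_i$ of the events $m_i\mid t$ are independent.

Let $Y=\sum X_iX_j$, summed over the edges, and let $X=X_{k+1}$. Both $Y+X$ and $X_{k+2}Y+X$ are of the form $Z$, for lists $\cD$ of length $O(k^2)$. Put $\pi=1/m_{k+2}$ and $\xi=\Pr(X\ne X')>0$. Conditioning on $X_{k+2}$ and $X'_{k+2}$ gives
$$W(X_{k+2}Y+X)=\pi^2\,W(Y+X)+(1-\pi)^2\xi+2\pi(1-\pi)\,\E|Y+X-X'|.$$
The variable $Y+X-X'$ is negative only if $Y=0$ and $X-X'=-1$. Hence
$$\E|Y+X-X'|=\E Y+\xi\Pr(Y=0).$$
As $\E Y$, $\pi$, and $\xi$ are explicit, four gap counts determine $\Pr(Y=0)$. Finally,
$$m_1\cdots m_k\Pr(Y=0)=\sum_{I\text{ independent}}\ \prod_{i\in\{1,\dots,k\}\setminus I}(m_i-1).$$
Each product is congruent to $1$ modulo $L$, and $L>2^k$. Reduction modulo $L$ therefore gives the number of independent sets.
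\end{proof}

\begin{remark}
Two questions are not settled here. For $n\ge2$ we have not reduced \eqref{infinite} to a bounded number of sums of Dedekind type. Also, for arbitrary $f(x)$, Lemma \ref{criterion} counts the gaps at $n$ places by running through $m^n$ classes. We do not know whether this can be done in time polynomial in $m$ and the number of branch points, as Theorem \ref{many} does in the separable case.
\end{remark}

\end{document}
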